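\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\MM{\mathbb{M}}
\def\OO{\mathcal{O}}
\def\Zc{\mathcal{Z}}
\def\Mc{\mathcal{M}}
\def\Tg{\mathbf{T}}
\def\fg{\mathbf{f}}
\def\af{\mathfrak{a}}
\def\mm{\mathfrak{m}}
\def\qq{\mathfrak{q}}
\def\Pf{\mathfrak{P}}
\def\sat{\mathrm{sat}}
\newcommand{\adj}[1]{I^{\langle #1\rangle}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Implicitization by approximation complexes\\ for an arbitrary base locus and in any codimension}
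\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be a generically finite rational map from $\PP^m$ to $\PP^{n-1}$, given by forms of degree $d$ generating an ideal $I$. Bus\'e and Jouanolou proved that the approximation complex of $I$ in any degree $\nu\geq m(d-1)$ yields the implicit equation, provided the image is a hypersurface and the base points are isolated local complete intersections. We remove both assumptions, over any field and with the same bound on $\nu$. The key result is that, in these degrees, every relation among the forms with coefficients in a certain ideal $\af\supset I^{m-1}$ follows from the syzygies, and every cycle of positive homological degree with coefficients in $\af$ is a boundary. The prime ideal of the image is then the annihilator of a single vector in the cokernel of the syzygy matrix. Its Chow form is a quotient of two gcds of minors, with no extraneous factor. Under the original assumptions $\af$ contains all forms of degree $\nu$, and the original theorem is recovered. Both the bound $m(d-1)$ and the exponent $m-1$ are optimal.
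\end{abstract}

\section{Introduction}

Fix a field $k$, the polynomial ring $A=k[X_0,\ldots,X_m]$ with $m\geq1$, and forms $f_1,\ldots,f_n\in A$ of degree $d\geq1$, generating an ideal $I$. We assume that the rational map
$$\lambda:\PP^m_k\dashrightarrow\PP^{n-1}_k,\qquad x\mapsto(f_1(x):\cdots:f_n(x))$$
is generically finite onto its closed image $S$, of codimension $c=n-1-m\geq1$. To \emph{implicitize} $\lambda$ is to find the ideal of $S$, which is the kernel of $h:k[T_1,\ldots,T_n]\to A$, $T_i\mapsto f_i$, or to find the Chow form $H$ of $S$. For $c=1$, $H$ is the equation of $S$.

Following Sederberg and Chen \cite{SC}, a polynomial $F\in A[T_1,\ldots,T_n]$, homogeneous in the $T_i$, is a \emph{moving hypersurface following $\lambda$} if $F(f_1,\ldots,f_n)=0$. These polynomials define the Rees algebra of $I$ and are hard to compute. Those which are linear in the $T_i$, the \emph{moving hyperplanes}, define the symmetric algebra and are found by linear algebra. We show that moving hyperplanes of degree $m(d-1)$ always suffice to implicitize $\lambda$. We first recall what is known.

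\subsection{Overview on isolated base points}

Suppose that $c=1$ and that the base locus $V(I)\subset\PP^m$ is empty, or finite and locally a complete intersection. Bus\'e and Jouanolou \cite[\S5]{BJ} proved that for $\nu\geq m(d-1)$ the degree $\nu$ part $\Zc_\nu$ of the approximation complex \cite{HSV} is a free resolution of $\Sym_A(I)_\nu=\Rees_A(I)_\nu$, with determinant $H^{\deg(\lambda)}$. In particular $H^{\deg(\lambda)}$ is the gcd of the maximal minors of the matrix of moving hyperplanes of degree $\nu$.

Bus\'e and Chardin \cite{BC} lowered the bound by the initial degree of the saturation of $I$. They also allowed base points locally defined by $m+1$ equations, at the cost of an extraneous factor. This factor is described in \cite{BCJ}, where the lowered bound is shown to be optimal. If a base point needs $m+2$ equations, all maximal minors vanish.

More recently Chen and Wang \cite{CW}, developing an idea of \cite{ZSCC}, used moving hypersurfaces with coefficients in an auxiliary ideal. For toric parametrizations of hypersurfaces with finitely many base points, they obtain $H^{\deg(\lambda)}$ whenever a suitable coefficient ideal exists, and they prove that it exists for surfaces.

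\subsection{Overview on base loci of positive dimension}

Here much less is known. Chardin \cite[Proposition 6]{Ch} treats one-dimensional base loci, up to an extraneous factor, under conditions on their local equations and their cohomology. The proofs of all these results bound local cohomology modules, and such bounds are no longer linear in $d$ in positive dimension. For instance Caviglia's ideal $(x^d,y^d,xz^{d-1}-yw^{d-1})$ differs from its saturation up to a degree close to $d^2$ (see \cite{EHL}).

Uniform statements do exist in the theory of the Brian\c con--Skoda theorem, from which we borrow several ideas. Relative canonical modules and Jacobians were used by Lipman and Sathaye \cite{LS}. The ideals of section 2 are variants of Lipman's adjoint ideals \cite{Li}; see \cite{Hy} for their link with coefficient ideals. In characteristic zero, Koszul complexes with coefficients in multiplier ideals are exact (Skoda complexes, \cite[\S9.6]{La}). Ma, McDonald, R.G.\ and Schwede \cite{MMRS} showed that a factorization in the derived category can replace vanishing theorems, and our theorem \ref{lift} is in the same spirit.

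\subsection{Contents of the paper}

In section 2 we attach to $I$ a sequence of ideals $\adj j\supset I^j$. In section 3 we prove that they lift to the approximation complex. This replaces the acyclicity criteria of \cite{BJ} and needs no hypothesis on the base locus.

Section 4 contains the main result, theorem \ref{main}. Put $\af=\adj{m-1}$ and let $\nu\geq m(d-1)$. For any base locus, codimension and characteristic, every moving hypersurface following $\lambda$ with coefficients in $\af_\nu$ is a combination of moving hyperplanes of degree $\nu$. Hence
$$\ker(h)=\{F\in k[T_1,\ldots,T_n]\ :\ Fw=0\text{ in }\Sym_A(I)_\nu\}\qquad\text{for every }0\neq w\in\af_\nu .$$
Moreover, let $\MM_\nu$ be the matrix of Koszul $c$-cycles of degree $\nu$, which for $c=1$ is the matrix of \cite{BJ}. Write $\Delta$ for the gcd of the largest non-zero minors. Then
$$H^{\deg(\lambda)}=\frac{\Delta(\MM_\nu)}{\Delta(\MM_\nu\bmod\af_\nu)}\qquad\text{and}\qquad H=\frac{\Delta(\MM_\nu)}{\Delta(\MM_\nu\bmod w)} .$$
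One may take for $w$ any non-zero element of $(I^{m-1})_\nu$, or a non-zero $m\times m$ minor of the Jacobian matrix if $\nu=m(d-1)$. So $\af$ need not be computed.

Under the hypothesis of \cite{BJ} on the base locus we have $\af_\nu=A_\nu$, and we recover their theorem in full, with the bound of \cite{BC}. For a general base locus $\Zc_\nu$ has no determinant, and we do not claim that it has an acyclic subcomplex computing $H$. This is why the formulas are quotients. We end with examples showing that $m(d-1)$ and $m-1$ cannot be lowered.

\medskip
\noindent\textbf{Notation:} We write $\Tg$ for $T_1,\ldots,T_n$. The Koszul differentials $d_\fg$ and $d_\Tg$ on $\bigwedge^\bullet A[\Tg]^n$ anticommute. If $Z_i\subset\bigwedge^iA^n$ is the module of $d_\fg$-cycles, the approximation complex $\Zc$ has terms $\Zc_i=Z_i[\Tg]$ and differential $d_\Tg$, and $H_0(\Zc)=\Sym_A(I)$. For an ideal $\af$, the cycles with coordinates in $\af$ form a subcomplex $\Zc(\af)$. Those with coordinates in $A_\nu$ form a complex $\Zc_\nu$ of free $k[\Tg]$-modules.

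The saturation of an ideal $J$ with respect to $\mm=(X_0,\ldots,X_m)$ is $J^\sat$, and its integral closure is $\overline J$. For a subspace $W\subset A_\nu$, we denote by $e(W)$ the dimension over $k(S)$ of the span of $W/X_0^\nu$ in $k(\PP^m)$. Thus $e(W)\leq\deg(\lambda)$, and $e(W)=1$ if $\dim W=1$. Formulas for $H$ hold up to a non-zero constant.

\section{The canonical module of the extended Rees algebra}

In this section we construct the coefficient ideals. It matters that the Rees algebra is not normalized in their definition, since proposition \ref{powers} b) would otherwise fail. We begin with known facts on canonical modules (compare \cite{LS}), and include their proofs.

\subsection{Birational algebras over a regular ring}

Let $B$ be a regular domain with fraction field $L$, and $C\subset L$ a $B$-algebra of finite type. Choose $u_1,\ldots,u_r\in C$ such that $C$ is finite over $P=B[Y_1,\ldots,Y_r]$ through $Y_i\mapsto u_i$. The kernel $\Pf$ of $P\to C$ is a prime of height $r$. So $\Ext^i_P(C,P)=0$ for $i<r$, and
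$$E:=\Ext^r_P(C,P)\simeq\Hom_P(C,P/(a_1,\ldots,a_r))$$
for any regular sequence $a_1,\ldots,a_r$ in $\Pf$. In particular $E$ is torsion-free over $B$. It embeds in $E\otimes_BL=L\gamma$, where $\gamma$ is the class defined by the Koszul complex of $Y_1-u_1,\ldots,Y_r-u_r$ over $L[Y]$. We define the fractional ideal
$$\omega_C=\{x\in L\ :\ x\gamma\in E\}.$$
By flat base change, its formation commutes with localization of $B$ and, for a polynomial ring $B$ over $k$, with extension of $k$.

\begin{lemma}\label{omega}
\begin{itemize}
\item[a)] $\omega_C$ does not depend on the $u_i$. If $C\subset C'\subset L$ and $C'$ is finite over $C$, then $\omega_{C'}\subset\omega_C$.
\item[b)] $\omega_C$ is the intersection of its localizations at the height one primes of $C$.
\item[c)] Suppose that $P\to C$ is onto and that $\Pf$ is generated by $r$ elements $a_1,\ldots,a_r$ locally at a prime $\qq$ of $C$; the latter holds if $C_\qq$ is regular. Then $(\omega_C)_\qq$ is the inverse of the ideal $\Fitt_0(\Omega^1_{C/B})_\qq=\det(\partial a_i/\partial Y_j)\,C_\qq$.
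\end{itemize}
\end{lemma}

\begin{proof}
a) It suffices to adjoin one element $u'$. Apply $\Ext_{P[Y']}(-,P[Y'])$ to the exact sequence
$$0\to C[Y']\xrightarrow{Y'-u'}C[Y']\to C\to0 .$$
Since $Y'-u'$ is injective on each $\Ext^i_P(C,P)[Y']$, the connecting map identifies $E=E[Y']/(Y'-u')$ with $\Ext^{r+1}_{P[Y']}(C,P[Y'])$. Over $L$ the new Koszul complex is the cone of $Y'-u'$ on the old one, so the two classes $\gamma$ correspond up to sign. The second claim follows by using the same $P$ for $C$ and $C'$.

b) Take $P\to C$ onto. A non-zero $x\in C$ lifts to a non-zero divisor on $P/(a_1,\ldots,a_r)$, by prime avoidance. Then $E/xE$ embeds in $\Hom_P(C,P/(a_1,\ldots,a_r,x))$, so its associated primes have height one in $C$. This gives the claim.

c) The module $E_\qq$ is generated by the Koszul class $[a]$ of $a_1,\ldots,a_r$. Write $a_i=\sum_j\Lambda_{ij}(Y_j-u_j)$ in $L[Y]$. Comparing the two Koszul complexes gives $\gamma=\det(\Lambda)[a]$, and $\Lambda$ specializes to the Jacobian matrix at $Y=u$.
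\end{proof}

\subsection{The ideals $\adj j$}

Here $A$ is any regular domain and $I=(f_1,\ldots,f_n)\neq0$. We take $B=A[z]$ and the extended Rees algebra
$$C=A[z,t_1,\ldots,t_n]\subset A[z^{\pm1}],\qquad t_i=f_i/z .$$
It is graded by the \emph{weight}, which is $0$ on $A$ and $-1$ on $z$. Its part of non-negative weight is $\Rees_A(I)$. As $C_z=B_z$, the module $\omega_C$ is a graded submodule of $(\omega_C)_z=A[z^{\pm1}]$. We define ideals $\adj j$ of $A$ by
$$\omega_C=\bigoplus_{j\in\ZZ}\adj j\,z^{-j-1}.$$
Since $\omega_C$ is a $C$-module, $I\cdot\adj j\subset\adj{j+1}\subset\adj j$. We put $I^j=A$ for $j\leq0$.

\begin{proposition}\label{powers}
\begin{itemize}
\item[a)] $\overline{I^j}\subset\adj j$ for all $j$.
\item[b)] If $I$ is generated by a regular sequence of length $r$, then $\adj j=I^{j-r+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
a) We may assume that $A$ is local. The normalization $\overline C=\bigoplus_j\overline{I^j}z^{-j}$ is finite over $C$ by a theorem of Rees \cite[\S9.2]{HS}. It is enough to prove $z^{-1}\in\omega_{\overline C}$. By lemma \ref{omega}, this means that $\Fitt_0(\Omega^1_{\overline C/B})_\qq\subset z\overline C_\qq$ for each height one prime $\qq$ of $\overline C$ containing $z$.

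The ideal $(I,z,\Tg)$ of $A[z,\Tg]$ has height at least $n+2$. So $(z,t_1,\ldots,t_n)$ has height at least two in $C$, and also in $\overline C$ because $C$ is universally catenary. Hence some $t_i$ is not in $\qq$.

The derivation $-z\,\partial/\partial z$ preserves $\overline C$, maps $B$ into $zB$ and fixes $t_i$. It therefore induces a surjection $(\Omega^1_{\overline C/B})_\qq\to\overline C_\qq/(z)$, which gives the required inclusion.

b) Taking the regular sequence as generators, $C=B[T_1,\ldots,T_r]/(f_i-T_iz)$. The Jacobian determinant is $\pm z^r$, so $\omega_C=z^{-r}C$ by lemma \ref{omega} c).
\end{proof}

\subsection{The case of a rational map}

We return to the setting of the introduction. There is now a second grading, the \emph{degree}, with $\deg X_i=1$, $\deg z=d$ and $\deg T_i=0$. The ideals $\adj j$ are therefore homogeneous.

\begin{proposition}\label{graded}
\begin{itemize}
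\item[a)] The $j\times j$ minors of the Jacobian matrix of $f_1,\ldots,f_n$ lie in $\adj{j-1}$.
\item[b)] $\adj j$ agrees with its saturation in all degrees $\nu\geq jd-m$.
\item[c)] $e(\adj m_\nu)=\deg(\lambda)$ for all $\nu\geq m(d-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Put $dX=dX_0\wedge\cdots\wedge dX_m$. On the smooth locus of $\Spec(\overline C)$, the ideal $\Fitt_0(\Omega^1_{\overline C/B})$ defines the zeros of $dX\wedge dz$. Let $w\in A_\nu$ and let $\qq$ be a height one prime of $C$. By lemma \ref{omega}, we have $wz^{-j-1}\in(\omega_C)_\qq$ as soon as the form
$$\xi=wz^{-j-1}\,dX\wedge dz$$
has no pole along the prime divisors of $\Spec(\overline C)$ lying over $\qq$. If this holds for all $\qq$, then $w\in\adj j$.

a) If $w$ is a $j\times j$ minor, then $wz^{-j}dX\wedge dz$ is, up to sign, the exterior product of $dz$, of $j$ of the $dt_i$ and of $m+1-j$ of the $dX_i$. So it has no pole.

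For b) and c) we rewrite $\xi$. Its poles are components of $z=0$, and we saw above that each of these meets an open set $t_i\neq0$. This open set is $U_i\times\Spec k[t_i^{\pm1}]$, where $U_i$ is the chart of the normalized blow-up of $I$ on which $f_i$ generates $I$. There
$$\xi=\pm\,wf_i^{-j}\,t_i^{j-1}\,dX\wedge dt_i .$$

Let $\Gamma$ be the normalization of the closed graph of $\lambda$ in $\PP^m\times\PP^{n-1}$. The total space of the line bundle $\OO_\Gamma(-1,0)$ is normal, proper and birational over $\Spec(A)$, and $I$ becomes invertible on it. So its part over $T_i\neq0$ is proper and birational over $U_i$, and every prime divisor of $U_i$ appears on it. Over the chart of $\PP^m$ with coordinates $x_l=X_l/X_0$, the fibre coordinate is $X_0$ and
\begin{equation}\label{form}
wf_i^{-j}\,dX=X_0^{\nu+m-jd}\,dX_0\wedge\frac{w(1,x)}{f_i(1,x)^j}\,dx_1\wedge\cdots\wedge dx_m .
\end{equation}
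The other charts are similar.

b) Let $w$ be in the saturation of $\adj j$. Then $wz^{-j-1}\in(\omega_C)_\qq$ whenever $\qq\not\supset\mm$. The only prime divisor of the line bundle lying over $\mm$ is the zero section, along which \eqref{form} has no pole if $\nu\geq jd-m$. This settles the primes $\qq\supset\mm$.

c) Put $a=\nu-m(d-1)+1\geq1$, and let $\omega_\Gamma$ be the canonical sheaf of $\Gamma$. A global section of $\omega_\Gamma(a,m)$ is a form $w\in A_\nu$ for which the $m$-forms $w(1,x)f_i(1,x)^{-m}dx$ have no pole on the corresponding open sets of $\Gamma$. By \eqref{form} with $j=m$,
$$H^0(\Gamma,\omega_\Gamma(a,m))\subset\adj m_\nu .$$
Let $\pi:\Gamma\to\PP^{n-1}$ be the projection. We must show that global sections generate $\pi_*\omega_\Gamma(a,m)$ at the generic point of $S$. It suffices to find a generically surjective map $\mathcal G\to\omega_\Gamma(a,m)$ of coherent sheaves with
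$$R^i\pi_*\mathcal G=0\quad\text{and}\quad H^i(\Gamma,\mathcal G(0,-i))=0\qquad(1\leq i\leq m).$$
Indeed $\pi_*\mathcal G$ is then $0$-regular, hence globally generated.

In characteristic zero, take a resolution $\tau:Y\to\Gamma$ and $\mathcal G=(\tau_*\omega_Y)(a,m)$. The line bundle $\tau^*\OO(a,b)$ is nef and big for $b\geq0$. The Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[\S4.3]{La} give $H^i(\Gamma,(\tau_*\omega_Y)(a,b))=0$ for $i>0$ and $b\geq0$. Taking $b\gg0$ and $b=m-i$ yields the two conditions.

In characteristic $p$ we argue as in \cite{Ke}. Let $F$ be the $q$-th power Frobenius of $\Gamma$, with $q$ a large power of $p$. Take $\mathcal G=(F_*\omega_\Gamma)(a,m)$, with the map induced by the trace $F_*\omega_\Gamma\to\omega_\Gamma$. Then $\mathcal G(0,-i)=F_*(\omega_\Gamma(qa,q(m-i)))$. The bundle $\OO(a,0)$ is $\pi$-ample and $\OO(a,m-i)$ is ample for $i<m$. So Serre's theorem gives all the conditions except the vanishing of $H^m(\Gamma,\omega_\Gamma(qa,0))$. This space is dual to $H^0(\Gamma,\OO(-qa,0))=0$.
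\end{proof}

\section{Approximation complexes with coefficients}

Let again $A$ be a regular domain and $I=(f_1,\ldots,f_n)\neq0$. We grade $\Zc$ by giving weight $1$ to each $T_j$ and weight $i$ to $Z_i$. The substitution $T_j\mapsto t_j$ defines an augmentation $\beta:\Zc\to A[z^{\pm1}]$ whose image is $\Rees_A(I)$. Our aim is to construct a section of $\beta$ over a large submodule. We work in derived categories of graded modules, and $M[\ell]$ denotes a module $M$ placed in homological degree $\ell$.

\subsection{Two descriptions of morphisms to $\Zc$}

We use the d\'ecalage functor of Berthelot and Ogus \cite{BO}. For a complex $X$ on which $z$ is a non-zero divisor, let $\eta X\subset X_z$ be the subcomplex with terms
$$(\eta X)_i=\{x\in z^{-i}X_i\ :\ dx\in z^{-i+1}X_{i-1}\}.$$
Let $\Mc(X)$ be the complex with terms $H_i(z^{-i}X/z^{-i+1}X)$ and the Bockstein differential. We need two facts \cite[Lemma 6.4 and Proposition 6.12]{BMS}:
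\begin{itemize}
\item $H_i(\eta X)\simeq H_i(X)/(0:z)$, so that $\eta$ preserves quasi-isomorphisms;
\item the natural map $\eta X/z\,\eta X\to\Mc(X)$ is a quasi-isomorphism.
\end{itemize}
Let $K$ be the Koszul complex of the elements $g_i=f_i-T_iz$ of $A[z,\Tg]$. Its differential is $d_\fg-zd_\Tg$.

\begin{lemma}\label{eta}
The maps $\zeta\mapsto(-z)^{-i}\zeta$, for $\zeta\in\Zc_i$, define a quasi-isomorphism from $\Zc$ to the part of non-negative weight of $\eta K$.
\end{lemma}

\begin{proof}
We have $(\eta K)_i=z^{-i}(Z_i[\Tg]\oplus zK_i)$, and the maps form an injective chain map. Its cokernel has terms $\bigoplus_{j\geq1}z^{j-i}\bigwedge^iA[\Tg]^n$, and the differential does not increase $j$. For the resulting filtration, the $j$-th graded piece is the Koszul complex of $\Tg$. Its homology is $Az^j$, of negative weight.
\end{proof}

When the $f_i$ are forms of degree $d$, this map also preserves degrees.

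For a ring $R$, call a bounded complex $X$ of graded $R[\Tg]$-modules \emph{linear} if $X_i=X'_i[\Tg]$, where $X'_i$ is an $R$-module placed in weight $i$, and $X_i=0$ for $i<0$.

\begin{lemma}\label{linear}
Let $Y=\Zc$ and $R=A$, or $Y=\Zc_\nu$ and $R=k$. Let $X$ be a linear complex. A morphism $X\to Y$ in the derived category is determined by the map $X'_0\to Y'_0$ it induces on the weight zero part of $H_0$.
\end{lemma}

\begin{proof}
Take free resolutions $F_{i,\bullet}\to X'_i$ over $R$, placed in weight $i$. Iterated mapping cones give a free resolution $G\to X$ with $G_p=\bigoplus_{i+j=p}F_{i,j}[\Tg]$. Its differential is the sum of the differential $d_0$ of $F_{i,\bullet}$ and of maps lowering $i$. Our morphism is represented by a chain map $\phi:G\to Y$.

Since $Y_p$ lives in weights $\geq p$, $\phi$ kills $F_{i,j}$ for $j>0$. For $x\in F_{i,1}$ this gives $\phi(d_0x)=\phi(dx)=d\phi(x)=0$. Hence $\phi$ factors through a chain map $X\to Y$. Finally $d_\Tg$ is injective on $Y'_i$ for $i\geq1$, so this chain map is determined, by induction on $i$, by its component $X'_0\to Y'_0$.
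\end{proof}

\subsection{The lifting theorem}

For $j\in\ZZ$ consider the graded $A[\Tg]$-module
$$N^j=\bigoplus_{q\geq0}\adj{j+q}z^{-q}\ \subset\ A[z^{\pm1}].$$
It is the part of non-negative weight of $z^{j+1}\omega_C$.

\begin{theorem}\label{lift}
Suppose that $I$ is integral over $(f_1,\ldots,f_\ell)$.
\begin{itemize}
\item[a)] There is a morphism $s:N^{\ell-1}\to\Zc$ in the derived category of graded $A[\Tg]$-modules such that $\beta s$ is the inclusion.
\item[b)] Suppose moreover that $A$ is a standard graded polynomial ring over $k$, that the $f_i$ are forms of degree $d$, and that $\Ext^\ell_A(A/I,A)_{\nu-(\ell-1)d}=0$. Then there is a morphism $s:(N^{\ell-2})_\nu\to\Zc_\nu$ in the derived category of graded $k[\Tg]$-modules such that $\beta s$ is the inclusion.
\end{itemize}
\end{theorem}

\begin{proof}
We mark with $'$ the first $\ell$ members of a sequence and with $''$ the others.

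a) The ring $C$ is finite over $P=A[z,\Tg']$. Let $K'$ be the Koszul complex of $g_1,\ldots,g_\ell$ over $P$. Its localization $K'_z$ resolves $C_z=A[z^{\pm1}]$, and defines a class $[g]$ with $\gamma=(-z)^\ell[g]$. Thus
$$\Ext^\ell_P(C,P)=\Omega\,[g],\qquad\text{where }\Omega=z^\ell\omega_C .$$
Since the lower Ext modules vanish, we get a morphism
$$\epsilon:\ \Omega\longrightarrow\mathrm{RHom}_P(C,P)[\ell]\longrightarrow P[\ell].$$
It preserves weights, and in the situation of b) it lowers degrees by $\ell d$.

Let $K'^\vee=\Hom_P(K',P)$. The $g_i$ annihilate $\Omega$, so $K'^\vee\otimes\Omega$ has zero differential and contains $\Omega$ as its term in homological degree $0$. Define
$$\theta:\ \Omega\longrightarrow K'^\vee\otimes\Omega\xrightarrow{1\otimes\epsilon}K'^\vee[\ell]\simeq K'.$$
This morphism preserves all gradings. After inverting $z$ and replacing $\Omega_z=A[z^{\pm1}]$ by its resolution $K'_z$, $\epsilon$ becomes the projection of $K'_z$ onto its last term, and the first arrow is given by the exterior product. Their composite is the self-duality of the Koszul complex. So, after adjusting a sign, $\theta_z$ induces the identity of $A[z^{\pm1}]$.

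Let $K''$ be the Koszul complex of $g_{\ell+1},\ldots,g_n$ over $A[z,\Tg]$. Tensoring $\theta$ with $K''$ over $P$ gives a morphism
$$\phi:\ G=\Omega\otimes_PK''\longrightarrow K$$
over $A[z,\Tg]$. If $Q$ is a free resolution of $\Omega$ over $P$, it is represented by chain maps $G\leftarrow Q\otimes_PK''\to K$ between complexes without $z$-torsion. So we may apply $\eta$ and $\Mc$ to it.

On $\Omega[\Tg'']$, the element $g_j$ acts as $z(t_j-T_j)$. Hence $\eta G$ is the Koszul complex of the $t_j-T_j$, $j>\ell$, on $\Omega[\Tg'']$. This is a resolution of $\Omega$, on which every $T_j$ now acts as $t_j$. We obtain
$$\eta\phi:\ \Omega\longrightarrow\eta K .$$
Its composite with $\eta K\to A[z^{\pm1}]$ is the inclusion, as one sees by inverting $z$. Taking non-negative weights and using lemma \ref{eta} proves a).

b) Put $\mu=\nu+d$. We claim that the chain map $\Mc(\phi)$ vanishes in degree $\mu$. Denote reduction modulo $z$ by a bar, and let $D$ be the Koszul complex of $\fg''$ over $A[\Tg'']$. Over $A$ we have $\bar G=\bar\Omega\otimes_AD$ and $\bar\phi=\bar\theta\otimes_AD$. Since $f_i=zt_i$, the ideal $I$ annihilates $\bar\Omega$, and $\bar G$ has zero differential. So the degree $\mu$ part of $\Mc(G)_i$ is spanned by elements $z^{-i}x\otimes y$, with $x\in\bar\Omega$ of degree $\mu$ and $y\in D_i$ of degree $id$.

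Such an $x$ defines an $A$-linear map $\iota:A/I\to\bar\Omega$. The composite $\bar\epsilon\iota$ is an element of
$$\Ext^\ell_A(A/I,A[\Tg'])_{\mu-\ell d}=\Ext^\ell_A(A/I,A)_{\nu-(\ell-1)d}\otimes_kk[\Tg']=0 .$$
By the definition of $\theta$, the morphism $\bar\theta\iota$ is the composite
$$A/I\longrightarrow K(\fg';A)^\vee\otimes_AA/I\xrightarrow{1\otimes\bar\epsilon\iota}\bar K',$$
so it is zero in the derived category of $A$. The same is true of $(\bar\theta\iota)\otimes_AD$, which sends the class of $1\otimes y$ to the image under $\bar\phi$ of the class of $x\otimes y$. This proves the claim.

It follows that the composite
$$\Omega_\mu\xrightarrow{\eta\phi}(\eta K)_\mu\longrightarrow(\eta K/z\,\eta K)_\mu\simeq\Mc(K)_\mu$$
is zero in the derived category of graded $k[\Tg]$-modules. Hence $(\eta\phi)_\mu$ factors through $(z\,\eta K)_\mu$. Dividing by $z$ gives a morphism $(z^{\ell-1}\omega_C)_\nu\to(\eta K)_\nu$ lifting the inclusion in $A[z^{\pm1}]$. We conclude again by lemma \ref{eta}.
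\end{proof}

\begin{corollary}\label{exact}
In case a) put $\af=\adj{\ell-1}$. Then the inclusion $\Zc(\af)\subset\Zc$ induces zero on $H_i$ for all $i\geq1$, and
$$\ker(\beta)\cap\af[\Tg]\subset d_\Tg(\Zc_1).$$
In case b) the same holds in degree $\nu$ with $\af=\adj{\ell-2}$.
\end{corollary}

\begin{proof}
The map $\beta$ sends $\Zc(\af)$, or $\Zc(\af)_\nu$ in case b), to the source of $s$. By lemma \ref{linear}, the composite $s\beta$ is the inclusion. So the inclusion factors through $\beta$, whose target is concentrated in homological degree $0$. Both claims follow.
\end{proof}

\section{The implicitization problem for an arbitrary base locus}

We return to the setting of the introduction, with no hypothesis on $V(I)$. Let $p_1,\ldots,p_c$ be points of $\PP^{n-1}$ with indeterminate coordinates, and $k[p]$ the polynomial ring in these coordinates. The Chow form $H\in k[p]$ is the irreducible polynomial which vanishes when the span of $p_1,\ldots,p_c$ meets $S$.

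Let $\iota_j$ be the contraction with $p_j$, that is $d_\Tg$ specialized at $\Tg=p_j$. Let $Z_{i,\nu}$ be the space of $i$-cycles with coordinates in $A_\nu$. We denote by $\MM_\nu$ the matrix of
$$\iota_1\cdots\iota_c:\ Z_{c,\nu}\otimes_kk[p]\longrightarrow A_\nu\otimes_kk[p].$$
Its entries are linear in the Pl\"ucker coordinates of $p_1\wedge\cdots\wedge p_c$. For $c=1$ it is the matrix of moving hyperplanes of degree $\nu$. Such products of differentials were used by Eisenbud and Schreyer \cite{ES} to compute Chow forms from Ulrich modules.

For a subspace $W\subset A_\nu$, let $\MM_{\nu,W}$ be the matrix of the induced map to $(A_\nu/W)\otimes_kk[p]$. In a basis of $A_\nu$ extending a basis of $W$, it is obtained by deleting $\dim W$ rows. For a matrix of rank $r$, we write $\Delta$ for the gcd of its $r\times r$ minors, with $\Delta=1$ if $r=0$. Finally, let $\varepsilon$ be the initial degree of $I^\sat$, so that $0\leq\varepsilon\leq d$.

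\subsection{The main theorem}

\begin{theorem}\label{main}
Let $k$ be any field and $\lambda$ any generically finite map as above. Put $\af=\adj{m-1}$ and let $\nu\geq m(d-1)-\varepsilon$.
\begin{itemize}
\item[a)] The space $\af_\nu$ contains the degree $\nu$ parts of $(I^{m-1})^\sat$ and of the ideal of $m\times m$ minors of the Jacobian matrix. It equals $A_\nu$ if the base locus is empty, or finite and locally a complete intersection. If $\nu\geq m(d-1)$, then $e(\af_\nu)=\deg(\lambda)$.
\item[b)] The inclusion $\Zc(\af)_\nu\subset\Zc_\nu$ induces zero on $H_i$ for all $i\geq1$. Every moving hypersurface following $\lambda$ with coefficients in $\af_\nu$ is a $k[\Tg]$-linear combination of moving hyperplanes of degree $\nu$ following $\lambda$.
\item[c)] For every non-zero $w\in\af_\nu$, the annihilator of $w\in\Sym_A(I)$ in $A[\Tg]$ is the ideal of the Rees algebra. Its annihilator in $k[\Tg]$ is $\ker(h)$.
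\item[d)] For every subspace $W\subset\af_\nu$,
$$\Delta(\MM_\nu)=H^{e(W)}\,\Delta(\MM_{\nu,W}).$$
\end{itemize}
\end{theorem}

\begin{proof}
All the statements may be checked after extending $k$, so we assume that $k$ is algebraically closed.

a) Since $\nu\geq(m-1)d-m$, proposition \ref{graded} b) gives $\af_\nu=(\af^\sat)_\nu$. The two inclusions then follow from propositions \ref{powers} a) and \ref{graded} a). If $I$ is generated at each base point by a regular sequence of length $m$, then $\af^\sat=A$ by proposition \ref{powers}. The last claim follows from $\adj m\subset\af$ and proposition \ref{graded} c).

b) The ring $k[f_1,\ldots,f_n]$ has dimension $m+1$. After a linear change of the $f_i$ it is finite over $k[f_1,\ldots,f_{m+1}]$, so $I$ is integral over $(f_1,\ldots,f_{m+1})$. By local duality, $\Ext^{m+1}_A(A/I,A)_{\nu-md}$ is dual to
$$(I^\sat/I)_{m(d-1)-1-\nu},$$
which is zero because $m(d-1)-1-\nu<\varepsilon$. Thus theorem \ref{lift} b) and corollary \ref{exact} apply with $\ell=m+1$.

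c) If $F$ follows $\lambda$ and has coefficients in $A_j$, then $wF$ has coefficients in $\af_{\nu+j}$, so it vanishes in $\Sym_A(I)$ by b). The converse holds because the Rees algebra is a domain. Intersecting with $k[\Tg]$ gives $\ker(h)$.

d) Let $R$ be the localization of $k[p]$ at a height one prime. The valuation of $\Delta$ of a matrix is the length of the torsion of its cokernel over $R$. Moreover $\coker(\MM_{\nu,W})_R$ is the quotient of $\coker(\MM_\nu)_R$ by the image of $W\otimes_kR$. So it suffices to prove that this image has length $e(W)$ if the prime is $(H)$, and is zero otherwise.

The points $p_j$ are linearly independent outside codimension two. We therefore have a morphism
$$\rho:\PP^{c-1}_R\to\PP^{n-1}_k,\qquad(y_1:\cdots:y_c)\mapsto\textstyle\sum_jy_jp_j .$$
It is a localization of a smooth morphism with integral fibres, so it is flat. The incidence variety $\{(p,y):\sum y_jp_j\in S\}$ is integral. It is birational onto $H=0$, because a general $(c-1)$-plane through a smooth point of $S$ meets $S$ only in that reduced point. Hence $\rho^{-1}(S)$ is empty unless the prime is $(H)$. In that case it is $\Spec(R/(H))$, and it lies over the generic point of $S$.

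Let $X$ be the pull-back by $\rho$ of the complex of sheaves defined by $\Zc_\nu$. It has terms $Z_{i,\nu}\otimes_k\OO(-i)$ and differential $\sum y_j\iota_j$. We claim that
\begin{equation}\label{hyper}
\mathbb H^0(\PP^{c-1}_R,X)=\coker(\MM_\nu)_R .
\end{equation}
This is clear for $c=1$. For $c\geq2$, the only non-zero cohomology groups of the terms are $H^0(X_0)$ and the $H^{c-1}(X_i)$ with $i\geq c$. The hypercohomology spectral sequence thus presents $\mathbb H^0$ as the cokernel of a map $\delta:Z_{c,\nu}\otimes R\to A_\nu\otimes R$.

Each $\zeta\in Z_{c,\nu}$ defines a chain map from the Koszul complex of $y_1,\ldots,y_c$ to $X$, sending the top generator to $\zeta$ and commuting with the $c$ contractions. It sends $1$ to $\pm\iota_1\cdots\iota_c(\zeta)$. The Koszul complex is exact on $\PP^{c-1}_R$, so its own map $\delta$ is an isomorphism. By naturality, $\delta(\zeta)$ is a unit multiple of $\iota_1\cdots\iota_c(\zeta)$, which proves \eqref{hyper}.

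Let $\mathcal N\subset\mathcal R$ be the sheaves on $\PP^{n-1}$ defined by $W\cdot k[t_1,\ldots,t_n]\subset\Rees_A(I)_\nu$. They are $\OO_S$-modules, and $\mathcal N$ has rank $e(W)$. The lifting $s$ and the augmentation $\beta$ give maps
$$W\otimes_kR\longrightarrow H^0(\rho^*\mathcal N)\xrightarrow{\ s\ }\mathbb H^0(X)\xrightarrow{\ \beta\ }H^0(\rho^*\mathcal R).$$
The composite of the first two is induced by $W\subset A_\nu$. The composite $\beta s$ is injective since $\rho$ is flat. By the description of $\rho^{-1}(S)$, the first map is onto, and $H^0(\rho^*\mathcal N)$ is $(R/(H))^{e(W)}$ if the prime is $(H)$ and zero otherwise. So the image of $W\otimes_kR$ in $\coker(\MM_\nu)_R$ has the required length.
\end{proof}

The ideal $\af$ is defined through the Rees algebra, but the following formulas involve only $f_1,\ldots,f_n$.

\begin{corollary}\label{explicit}
Suppose $f_1\neq0$. Let $w$ be a non-zero $m\times m$ minor of the Jacobian matrix, or $w=f_1^{m-1}X_0^{\max(0,d-m)}$, and let $\nu=\deg w$. Then $\ker(h)$ is the annihilator of $w$ in $\Sym_A(I)_\nu$, and
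$$H=\Delta(\MM_\nu)/\Delta(\MM_{\nu,kw}).$$
Here $\nu=m(d-1)$, except for the second choice when $d<m$, where $\nu=(m-1)d$.
\end{corollary}

A non-zero $m\times m$ minor exists whenever $\lambda$ is separable. Note that the formula gives $H$ itself, whatever the degree of $\lambda$.

\begin{remark}
If $\lambda$ is not generically finite, use theorem \ref{lift} a) with $\ell=\dim S+1$. The same proofs then give b), c) and d) in every degree $\nu$, with $\af=I^{\dim S}$ and $c=\operatorname{codim}S$.
\end{remark}

\subsection{Isolated local complete intersection base points}

The theorem of \cite{BJ}, with the bound of \cite{BC}, is the case $c=1$ of the following statement.

\begin{corollary}\label{lci}
Suppose that the base locus is empty, or finite and locally a complete intersection, and let $\nu\geq m(d-1)-\varepsilon$. Then $\Zc_\nu$ is a free resolution of $\Rees_A(I)_\nu$, and the gcd of the maximal minors of $\MM_\nu$ is $H^{\deg(\lambda)}$. For $c=1$, $\det(\Zc_\nu)=H^{\deg(\lambda)}$.
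\end{corollary}

\begin{proof}
Here $\Zc(\af)_\nu=\Zc_\nu$, so the first claim is theorem \ref{main} b). Part d) and its proof, with $W=A_\nu$, show that $\MM_\nu$ has torsion cokernel and that $\Delta(\MM_\nu)=H^{e(A_\nu)}$.

Theorem \ref{lift} b) in weight one gives $\adj m_{\nu+d}\subset I_{\nu+d}$. As $\nu+d\geq m(d-1)$, proposition \ref{graded} c) yields $e(A_\nu)=e(I_{\nu+d})=\deg(\lambda)$. Finally, the determinant of a free resolution of a torsion module is the gcd of the maximal minors of its first map \cite[Appendix A]{GKZ}.
\end{proof}

\subsection{Curves and surfaces}

For $m=1$ we have $\af=A$. The Chow form of a rational curve in any projective space, raised to the power $\deg(\lambda)$, is the gcd of the maximal minors of $\MM_{d-1}$.

For a surface in $\PP^3$ with $d\geq2$ and arbitrary base points, take $\nu=2d-2$ and $W=I_\nu$. Then $\MM_\nu$ presents $\Sym_A(I)_\nu$ and $\MM_{\nu,W}$ presents $\Sym_{A/I}(I/I^2)_\nu$. So the symmetric algebra of the conormal module accounts for the whole extraneous factor, even when $\MM_\nu$ is not of maximal rank. If $\lambda$ is birational, the quotient of the two gcds is exactly the implicit equation.

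\subsection{Optimality of the bounds}

Take $n=m+2$ and suppose that $(0:\cdots:0:1)\notin S$. If $Hw=0$ in $\Sym_A(I)$, specializing $\Tg$ at this point gives
\begin{equation}\label{test}
wf_n\in(f_1,\ldots,f_{n-1}).
\end{equation}

\subsubsection{The bound on the degree}

Let $\Pi=X_0\cdots X_m$ and $d=(m+1)b$ with $b\geq1$. The forms $X_0^d,\ldots,X_m^d,\Pi^b$ have no base point, and $H=T_n^{m+1}-T_1\cdots T_{m+1}$. The form $w=\Pi^{mb-1}$ lies in $I^{m-1}$ and has degree $m(d-1)-1$. But $wf_n=\Pi^{d-1}$ violates \eqref{test}. So for every $m$ the theorem fails in degree $m(d-1)-1$, even for elements of $I^{m-1}$.

\subsubsection{The power of the ideal}

Let $m\geq2$ and $d=m+1$, and take
$$f_i=X_0X_i^m\quad(1\leq i\leq m),\qquad f_{m+1}=X_1^{m+1},\qquad f_n=X_0X_1\cdots X_m .$$
The map is generically finite, since $X_1/X_0=f_{m+1}/f_1$ and $(X_i/X_1)^m=f_i/f_1$. Its implicit equation is $H=T_n^m-T_1\cdots T_m$. For every $j\geq0$ the form $w=X_0^jf_n^{m-2}$ lies in $I^{m-2}$, while $wf_n\notin(X_1^m,\ldots,X_m^m)$. So \eqref{test} fails, and $I^{m-1}$ cannot be replaced by $I^{m-2}$, however large $\nu$ is.

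\begin{thebibliography}{99}

\bibitem{BO} P.~Berthelot, A.~Ogus, Notes on Crystalline Cohomology, Princeton University Press, 1978.

\bibitem{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018) 219--397.

\bibitem{BC} L.~Bus\'e, M.~Chardin, Implicitizing rational hypersurfaces using approximation complexes, J. Symbolic Comput. 40 (2005) 1150--1168.

\bibitem{BCJ} L.~Bus\'e, M.~Chardin, J.-P.~Jouanolou, Torsion of the symmetric algebra and implicitization, Proc. Amer. Math. Soc. 137 (2009) 1855--1865.

\bibitem{BJ} L.~Bus\'e, J.-P.~Jouanolou, On the closed image of a rational map and the implicitization problem, J. Algebra 265 (2003) 312--357.

\bibitem{Ch} M.~Chardin, Implicitization using approximation complexes, arXiv:math/0503180.

\bibitem{CW} F.~Chen, Y.~Wang, Implicitization of rational hypersurfaces by syzygies with respect to coefficient ideals, arXiv:2606.01415.

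\bibitem{EHL} L.~Ein, H.~T.~H\`a, R.~Lazarsfeld, Saturation bounds for smooth varieties, arXiv:2104.01218.

\bibitem{ES} D.~Eisenbud, F.-O.~Schreyer, Resultants and Chow forms via exterior syzygies, with an appendix by J.~Weyman, J. Amer. Math. Soc. 16 (2003) 537--579.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, Discriminants, Resultants and Multidimensional Determinants, Birkh\"auser, 1994.

\bibitem{HSV} J.~Herzog, A.~Simis, W.~Vasconcelos, Approximation complexes of blowing-up rings, J. Algebra 74 (1982) 466--493.

\bibitem{HS} C.~Huneke, I.~Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.

\bibitem{Hy} E.~Hyry, Coefficient ideals and the Cohen--Macaulay property of Rees algebras, Proc. Amer. Math. Soc. 129 (2001) 1299--1308.

\bibitem{Ke} D.~Keeler, Fujita's conjecture and Frobenius amplitude, Amer. J. Math. 130 (2008) 1327--1336.

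\bibitem{La} R.~Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer-Verlag, 2004.

\bibitem{Li} J.~Lipman, Adjoints of ideals in regular local rings, Math. Res. Lett. 1 (1994) 739--755.

\bibitem{LS} J.~Lipman, A.~Sathaye, Jacobian ideals and a theorem of Brian\c con--Skoda, Michigan Math. J. 28 (1981) 199--222.

\bibitem{MMRS} L.~Ma, P.~M.~McDonald, R.~R.G., K.~Schwede, The Brian\c con--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, arXiv:2510.11540.

\bibitem{SC} T.~Sederberg, F.~Chen, Implicitization using moving curves and surfaces, Proceedings of SIGGRAPH (1995) 301--308.

\bibitem{ZSCC} J.~Zheng, T.~Sederberg, E.-W.~Chionh, D.~Cox, Implicitizing rational surfaces with base points using the method of moving surfaces, Contemp. Math. 334 (2003) 151--168.

\end{thebibliography}
\end{document}
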